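\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\red}{\mathrm{red}}

\begin{document}

\title[Exceptional surgeries on alternating knots]{Exceptional surgeries on alternating knots\\ from two Alexander coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ichihara and Masai proved, using a supercomputer, that a hyperbolic alternating knot with a non-trivial exceptional surgery is arborescent. We give a short proof by hand, which shows directly that the knot is a two-bridge knot or a three-strand pretzel knot. A count of spanning trees shows that all other prime alternating knots satisfy strictly an inequality of Ozsv\'ath and Szab\'o between the first two coefficients of the Alexander polynomial. This excludes small Seifert fibred surgeries by a parity argument in Heegaard Floer homology.
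\end{abstract}

\maketitle

\section{Introduction}

Write $S^3_r(K)$ for the result of $r$-surgery on a knot $K\subset S^3$.

\begin{theorem}\label{main}
Let $K$ be a hyperbolic alternating knot. If $S^3_r(K)$ is not hyperbolic for some $r\in\mathbb Q$, then $K$ is a two-bridge knot or a three-strand pretzel knot. In particular, $K$ is arborescent.
\end{theorem}

\subsection*{Previous work}
That $K$ is arborescent is the main theorem of Ichihara and Masai \cite[Theorem 1.1]{IM}. They obtain the sharper conclusion by combining it with the classification of exceptional surgeries on arborescent knots.

By geometrization \cite{Per}, a closed orientable non-hyperbolic $3$-manifold is reducible, toroidal, or \emph{small Seifert fibred}, meaning Seifert fibred over $S^2$ with at most three exceptional fibres. For a hyperbolic alternating knot $K$, the first two cases were settled in the 1990s.
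\begin{itemize}
\item[(R)] No surgery on $K$ is reducible (Menasco--Thistlethwaite \cite[Corollary 1.1]{MT}).
\item[(T)] If some surgery on $K$ is toroidal, then $K$ is a two-bridge knot or a three-strand pretzel knot (Patton \cite{Pa} and Boyer--Zhang \cite[Lemmas 3.1 and 3.3]{BZ}; see also \cite[\S3.2]{Ich}).
\end{itemize}
Both results are used in the proof in \cite{IM}, and we use them too.

The difficulty is the small Seifert fibred case. In \cite{IM}, a theorem of Lackenby \cite{La} reduces the problem to diagrams with at most eight twist regions. A computer enumeration and an argument with essential laminations reduce it further to fillings of $30{,}404$ links. These are treated by verifying the hyperbolicity of over $5.6$ million manifolds, in about $512$ days of processor time. I know of no other proof.

Ozsv\'ath and Szab\'o \cite{OSseif} introduced the idea of obstructing Seifert fibred surgeries by the parity of Heegaard Floer homology, and Z.~Wu \cite{Wu} extended it. For alternating knots, \cite[Corollary 1.3]{OSseif} excludes Seifert fibred $1/q$-surgeries when the genus $g$ and signature $\sigma$ satisfy $\sigma\ne0$ and $g+\sigma/2$ is odd.

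\subsection*{What is new}
We replace Lackenby's theorem, the laminations and all of the computation by the following elementary result. For an alternating knot of genus $g$, let $a$ and $b$ be the absolute values of the coefficients of $t^g$ and $t^{g-1}$ in the symmetrized Alexander polynomial $\Delta_K$. Recall that $a\ge1$ \cite{Cr,Mu58}.

\begin{theorem}\label{coef}
Let $K$ be a prime alternating knot that is neither a two-bridge knot nor a three-strand pretzel knot.
\begin{enumerate}
\item If $|\sigma|=2g$, then $a\ge2$ and $b\ge 2a$.
\item If $|\sigma|=2g-2$, then $b\ge 2a+2$.
\item If $|\sigma|<2g-2$, then $b\ge 2a+1$.
\end{enumerate}
\end{theorem}

Each lower bound for $b$ is one more than the bound that Ozsv\'ath and Szab\'o proved for all alternating knots \cite[\S1.3]{OSalt}. Ni \cite{Ni} used their bound to characterize the case $a=b$. The new points here are that their inequality is strict outside two families, and that this strictness is enough for Theorem~\ref{main}.

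Section~\ref{floer} deduces Theorem~\ref{main} from Theorem~\ref{coef} and three standard results in Heegaard Floer theory. Sections~\ref{diagrams}--\ref{final} prove Theorem~\ref{coef} and use no Floer theory.

\section{Theorem \ref{coef} implies Theorem \ref{main}}\label{floer}

We work over $\F=\mathbb Z/2$. For a rational homology sphere $Y$, let
\[
HF_{\red}(Y)=HF^+(Y)/U^N HF^+(Y),\qquad N\gg0 .
\]
It is graded mod $2$, with the convention that $U^NHF^+(Y)$ is even in every spin$^c$ structure. We use the following results.

\medskip
\noindent\textbf{(F1) Seifert fibred spaces} \cite[Corollary 1.4]{OSplumb}.
If a rational homology sphere $Y$ is Seifert fibred over $S^2$, then $HF^+$ is supported in even degrees for one of the two orientations of $Y$. By duality, $HF_{\red}(Y)$ is supported in a single parity for either orientation.

\medskip
\noindent\textbf{(F2) Alternating knots} \cite[Theorem 1.3]{OSalt}, \cite[\S3.1]{Pe}.
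Let $K$ be alternating and put $\tau=-\sigma/2$. The complex $\cC=CFK^\infty(K)$ has a model with the following properties. Its number of generators over $\F[U,U^{-1}]$ in Alexander grading $s$ is the absolute value of the coefficient of $t^s$ in $\Delta_K$. An element at filtration level $(i,j)$ has Maslov grading $i+j-\tau$. The complex is the direct sum of one \emph{staircase}, with one generator in each Alexander grading from $-|\tau|$ to $|\tau|$, and some \emph{squares}. A square with centre $s$ consists of the complexes
\[
\begin{array}{ccc}
(i-1,\,i+s)&\longleftarrow&(i,\,i+s)\\
\downarrow&&\downarrow\\
(i-1,\,i+s-1)&\longleftarrow&(i,\,i+s-1)
\end{array}
\qquad(i\in\mathbb Z).
\]
Its four generators have Alexander gradings $s+1,s,s,s-1$.

\medskip
\noindent\textbf{(F3) The surgery formula} \cite[Theorem 1.1]{OSrat}, in the form given in \cite[\S2]{NW}.
Put
\[
A_s=H_*(\cC\{\max(i,j-s)\ge0\}),\qquad B=H_*(\cC\{i\ge0\}).
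\]
Let $v,h\colon A_s\to B$ be induced by the projections to $\cC\{i\ge0\}$ and to $\cC\{j\ge s\}\simeq\cC\{i\ge0\}$. Both preserve the parity of the Maslov grading. For coprime $p,q>0$, the $\F[U]$-module $HF^+(S^3_{p/q}(K))$ is the kernel of
\begin{equation}\label{cone}
\bigoplus_{k\in\mathbb Z}A_{\lfloor k/q\rfloor}\longrightarrow\bigoplus_{k\in\mathbb Z}B,
\qquad (k,x)\longmapsto (k,vx)+(k+p,hx).
\end{equation}
The residue classes of $k$ mod $p$ give the spin$^c$ structures, and each has the relative grading that makes \eqref{cone} homogeneous. Since $U^NA_s$ has even Maslov grading, the mod $2$ grading on the kernel is the parity of the Maslov grading.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $K$ is neither a two-bridge knot nor a three-strand pretzel knot. It is prime because it is hyperbolic, so Theorem~\ref{coef} applies. By (R), (T) and geometrization, $Y=S^3_r(K)$ is small Seifert fibred. Passing to the mirror image if necessary, assume $r\ge0$.

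\emph{Suppose $r>0$.} Let $n_s$ be the number of squares with centre $s$. Counting generators in Alexander gradings $g$ and $g-1$ gives
\[
(n_{g-1},\,n_{g-2})=
\begin{cases}
(a-1,\ b-2a+1)&\text{if }|\sigma|=2g,\\
(a,\ b-2a-1)&\text{if }|\sigma|=2g-2,\\
(a,\ b-2a)&\text{if }|\sigma|<2g-2.
\end{cases}
\]
By Theorem~\ref{coef}, both numbers are positive.

Consider a square with centre $s$. The region $\max(i,j-s)\ge0$ contains three corners of one of its translates, and all or none of each other translate. So the square contributes a direct summand $\F$ to the module $A_s$, in Maslov grading $s-\tau-1$. The square is acyclic in $\cC\{i\ge0\}$ and in $\cC\{j\ge s\}$, so $v$ and $h$ vanish on this summand. Its generator therefore lies in the kernel of \eqref{cone}. It is not divisible by $U$, so it is non-zero in $HF_{\red}(Y)$. Taking $s=g-1$ and $s=g-2$ gives classes of both parities, contradicting (F1).

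\emph{Suppose $r=0$.} Since $H_1(Y)$ is infinite, the Seifert fibration has Euler number zero. It is therefore the suspension of a periodic orientation-preserving homeomorphism $\phi$ of a closed connected surface $\Sigma$ (see \cite{Sc}). Up to a unit, $\Delta_K$ is the characteristic polynomial of $\phi_*$ on $H_1(\Sigma)$. Hence $a=1$ and $b=|\operatorname{tr}\phi_*|$. Also $\phi\ne\mathrm{id}$, since $\Delta_K$ is non-constant and $\Delta_K(1)\neq0$. Each fixed point of $\phi$ has index $1$ and gives an exceptional fibre. The Lefschetz formula now gives $0\le 2-\operatorname{tr}\phi_*\le3$, so $b\le2$. But Theorem~\ref{coef} gives $b\ge3$ when $a=1$.
\end{proof}

\section{Classical facts about alternating diagrams}\label{diagrams}

From now on a \emph{diagram} is a connected, oriented, reduced, alternating link diagram in $S^2$ with at least one crossing. Its \emph{segments} are the arcs between consecutive crossings. It is \emph{prime} if no two segments border the same pair of regions. The checkerboard graphs of a prime diagram have no cut vertex. Every diagram of a prime knot is prime \cite[Theorem 1]{Me}.

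\subsection*{Pieces}
Draw a diagram $D$ as its Seifert circles, with a short chord for each crossing. The \emph{Seifert graph} has the circles as vertices and the chords as edges. Let $\beta=\beta(D)$ be its first Betti number.

A crossing has a \emph{front} corner between its outgoing segments, a \emph{back} corner between its incoming segments, and two \emph{side} corners. The front and back corners lie on the two sides of the chord. Each side corner lies across a circle from an end of the chord. Being reduced means that the front and back corners of each crossing lie in different regions. Being alternating means that two crossings on a Seifert circle have the same sign exactly when they are attached to the same side of it.

A Seifert circle $C$ is \emph{separating} if crossings are attached to both of its sides. In that case we can cut $D$ into two diagrams $D'$ and $D''$, each consisting of $C$ and everything on one side of $C$. We write $D=D'*D''$. A diagram with no separating circle is \emph{special}; all its crossings have the same sign. Cutting $D$ along all separating circles gives special diagrams, called the \emph{pieces} of $D$. Two pieces that share a circle have opposite signs.

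\subsection*{States}
At a positive crossing call the front corner \emph{high} and the back corner \emph{low}. At a negative crossing do the opposite. Give high, side and low corners the weights $t^{1/2}$, $1$ and $t^{-1/2}$.

Choose a base segment. A \emph{state} marks one corner at each crossing, so that the two regions bordering the base segment get no mark and every other region gets exactly one. Its weight is the product of the weights of its marked corners.

We use three classical facts.

\medskip
\noindent\textbf{(A1)} (Kauffman \cite{Kau}.) For any base segment, the sum of the weights of all states is the symmetrized Alexander polynomial with each coefficient replaced by its absolute value.

\medskip
\noindent\textbf{(A2)} (Crowell \cite{Cr}, Murasugi \cite{Mu58}.) This sum has the form
\[
a(D)\,t^{\beta/2}+b(D)\,t^{\beta/2-1}+\cdots,\qquad a(D)\ge1,
\]
and $\beta=2g$ for a knot. Under $*$, the number $\beta$ is additive and $a$ is multiplicative. (Indeed, $a$ is the absolute value of the determinant of a Seifert matrix, which is block triangular for $D'*D''$.)

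\medskip
\noindent\textbf{(A3)} (Murasugi \cite{Mu65}.) Each piece $D_i$ carries a subspace of dimension $\beta(D_i)$ on which the symmetrized Seifert form is definite, with sign determined by the sign of $D_i$. Hence $|\sigma|=\beta$ if $D$ is special. If $D$ has pieces $D_1,D_2$ of opposite signs, then
\[
|\sigma|\le\beta-2\min\{\beta(D_1),\beta(D_2)\}.
\]

\section{Special diagrams}\label{special}

Let $D$ be special. Each Seifert circle bounds a region, so the Seifert graph $G$ is a checkerboard graph of $D$. It is a connected plane bipartite graph without bridges; in particular $\beta\ge1$. Call its two vertex classes \emph{red} and \emph{blue}.

Direct each edge $e^*$ of the dual graph $G^*$ from its low corner to its high corner. The dual edges then run clockwise around all vertices of one colour and anticlockwise around all vertices of the other. Every dual edge lies on a directed closed walk, so $G^*$ is strongly connected.

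The base segment borders a vertex of $G$ and a face $o$, the \emph{root}. States correspond bijectively to spanning trees $T$ of $G$, as follows \cite{Kau,MS}. The crossings in $T$ are marked at side corners. The other $\beta$ crossings form the dual spanning tree $T^*$, and each is marked at its end farther from $o$ in $T^*$. The weight is thus $t^{\beta/2-j}$, where $j$ is the number of edges of $T^*$ that point towards $o$. When $j=0$ we call $T^*$ an \emph{arborescence}. So $a$ counts the arborescences, and $b$ counts the trees with $j=1$.

The \emph{type} of a spanning tree $T$ is the function $u\mapsto\deg_T(u)$ on the red vertices. The next lemma is due to K\'alm\'an \cite[Theorem 10.1]{Kal}. We include a proof along the same lines for completeness.

\begin{lemma}\label{types}
Let $H$ be a connected plane bipartite graph, with dual directed as above and root face $o$. Every type of spanning tree of $H$ is the type of exactly one spanning tree whose dual is an arborescence.
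\end{lemma}

\begin{proof}
\emph{Existence.} For a spanning tree $T$, let $R$ be the set of faces reachable from $o$ by directed paths in $T^*$. Choose $T$ of the given type to maximize $|R|$ and, subject to that, to minimize the number of edges of $T^*$ with exactly one end in $R$.

Suppose there is such an edge $e^*$. It points into $R$. Let $X\supseteq R$ and $X'$ be the components of $T^*-e^*$, so that $e^*$ goes from $X'$ to $X$. The directed closed walk around the red end of $e$ must also contain an edge $d^*$ from $X$ to $X'$. Then $T+e-d$ is a spanning tree of the same type, with dual $T^*-e^*+d^*$. If $d^*$ starts in $R$, this exchange enlarges $R$. Otherwise it leaves $R$ unchanged and lowers the number of edges with exactly one end in $R$. Both are impossible, so $T^*$ is an arborescence.

\emph{Uniqueness.} Suppose that $T_1\ne T_2$ have the same type and that both duals are arborescences. For a face $x\ne o$, let $e_j(x)$ be the edge of $H$ through which $T_j^*$ enters $x$. Whenever $e_1(x)\ne e_2(x)$, draw an arrow across $x$ from the red end of $e_1(x)$ to the red end of $e_2(x)$, using the corners of $x$ next to these edges. Since the types agree, as many arrows leave each vertex as enter it. So some of the arrows form a directed simple closed curve $\gamma$.

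All dual edges turn the same way around their red vertices. Hence, as $x$ ranges over the faces crossed by $\gamma$, the edges $e_1(x)$ all lie on one side of $\gamma$ and the edges $e_2(x)$ on the other. The face $o$ is not crossed; say it lies on the side of the $e_2(x)$. Follow a directed path in $T_1^*$ from $o$ until it first reaches a crossed face $x$. It enters $x$ from the side containing $o$, and yet it enters through $e_1(x)$. This is a contradiction.
\end{proof}

In particular $G$ has exactly $a$ types. For a type $f$, let $s(f)$ be the number of red vertices $u$ with $f(u)<\deg_G(u)$. These are the red ends of the edges omitted by any tree of type $f$. The following bound is the key step.

\begin{lemma}\label{key}
We have $b\ge\sum_f s(f)$, where $f$ runs over the $a$ types of $G$.
\end{lemma}

\begin{proof}
Count the pairs $(T,e)$ such that $T$ is a spanning tree, $e\notin T$, and all edges of $T^*$ other than $e^*$ point away from $o$ (compare the contraction formulas in \cite{HMV}). Counting by $T$ gives $\beta a+b$.

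For fixed $e$, the pairs correspond to the arborescences of $G^*/e^*=(G-e)^*$. By Lemma~\ref{types} for $G-e$, their number is the number of types realized by a spanning tree that omits $e$. Hence
\[
\beta a+b=\sum_f\#\{e:\text{some spanning tree of type $f$ omits }e\}.
\]
It suffices to show that the term for $f$ is at least $\beta+s(f)$. Fix a tree $T$ of type $f$. It omits $\beta$ edges. At each red vertex $u$ counted by $s(f)$, choose an edge $e\notin T$, and let $d_u\in T$ be the other edge at $u$ of the cycle in $T+e$. Then $T+e-d_u$ has type $f$ and omits $d_u$. The edges $d_u$ are distinct because their red ends are distinct.
\end{proof}

Let $\Theta(l_1,\dots,l_n)$ be the graph formed by $n\ge2$ internally disjoint paths, of lengths $l_1,\dots,l_n$, between two vertices. It is a checkerboard graph of the pretzel link $P(l_1,\dots,l_n)$. This link is two-bridge if $n=2$ or if at most one $l_i$ exceeds $1$. We call $\Theta(1,\dots,1)$ a \emph{dipole}.

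\begin{proposition}\label{spec}
Let $D$ be a special diagram with Seifert graph $G$.
\begin{enumerate}
\item We have $b\ge a$. If $b=a$, then $G$ is a cycle or a dipole.
\item If $b<2a$, then $D$ represents a two-bridge link or a three-strand pretzel link.
\item If $a=1$ and $D$ is prime, then $G$ is a dipole.
\end{enumerate}
\end{proposition}

\begin{proof}
Every type has $s(f)\ge1$, so $b\ge a$ by Lemma~\ref{key}.

Suppose $b<2a$. Then some type has $s(f)=1$, so some red vertex $u$ lies on every cycle of $G$. Exchanging the colours, we find that some blue vertex $w$ also lies on every cycle. Each component of $G-\{u,w\}$ is therefore a tree with at most one edge to $u$ and at most one edge to $w$. Since $G$ has no bridges, the component and these edges form a path from $u$ to $w$. Thus $G=\Theta(l_1,\dots,l_n)$ with all $l_i$ odd.

If $n=2$, then $G$ is a cycle. Suppose $n\ge3$. Then $u$ is the only red vertex on every cycle, so just one type has $s(f)=1$. Call a path \emph{long} if its length exceeds $1$; it then has an interior red vertex. Given $j\le n-2$ long paths, delete from each an edge at an interior red vertex. Delete also the edge at $u$ from $n-1-j$ other paths. What remains is a spanning tree whose type has $s(f)=j+1$.

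If there is a long path, then taking $j=1$ in Lemma~\ref{key} gives $b>a$. This proves (1). If $n\ge4$ and there are two long paths, then taking $j=2$ gives $b\ge1+3+2(a-2)=2a$. So $n\le3$ or at most one path is long, which proves (2).

For (3), suppose that $G$ is not a dipole. Having no cut vertex, it contains a cycle $Z$ of length at least four. Choose edges $e,d$ of $Z$ with different red ends, and extend $Z-e$ to a spanning tree $T$. Then $T$ and $T+e-d$ have different types, so $a\ge2$.
\end{proof}

\section{Diagrams with several pieces}\label{gluing}

Put $\rho(D)=b(D)/a(D)$. Suppose $D=D'*D''$ along $C$, and choose the base segment on $C$. For $D'$, the whole of the $D''$ side of $C$ is one of the two unmarked regions, and vice versa. So a state of $D'$ and a state of $D''$ together form a state of $D$, and their weights multiply. We call these \emph{product states}. In a product state every crossing is marked on its own side of $C$. By (A1) and (A2),
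\begin{equation}\label{super}
\rho(D'*D'')\ge\rho(D')+\rho(D''),
\end{equation}
and the inequality is strict if some state of weight $t^{\beta(D)/2-1}$ is not a product state.

\begin{proposition}\label{strict}
If $D$ is prime and has pieces $D_1,\dots,D_m$ with $m\ge2$, then $\rho(D)>\sum_i\rho(D_i)$.
\end{proposition}

\begin{proof}
Number the pieces so that $D_1$ is positive, $D_2$ is negative, and they share a circle $C$. Let $G_1,G_2$ be their Seifert graphs and put $E=D_1*D_2$. Applying \eqref{super} at all the other separating circles gives $\rho(D)\ge\rho(E)+\sum_{i\ge3}\rho(D_i)$. So it suffices to find, for some base segment on $C$, a state of $E$ of weight $t^{\beta(E)/2-1}$ that is not a product state. Note that $D$ and $E$ have the same segments on $C$ and the same regions next to $C$.

A \emph{return} is a sequence $c_1,\dots,c_k$ of distinct crossings, consecutive along the oriented circle $C$, such that $c_1$ and $c_k$ have the same sign and the back corner of $c_1$ lies in the same region as the front corner of $c_k$. Returns exist: start at a positive crossing and go around $C$ as far as the last positive crossing. Choose a shortest return, and let $\alpha$ and $\omega$ be the segments of $C$ just before $c_1$ and just after $c_k$.

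If all the $c_j$ had the same sign, then $\alpha$ and $\omega$ would border the same two regions. They would also be distinct, because $C$ has crossings of both signs. This would contradict primeness. So both signs occur. Since $c_1$ and $c_k$ have the same sign, there is an $i$ with $c_i$ positive and $c_{i+1}$ negative.

Let $x$ be the region on the $D_1$ side of $\alpha$, and $y$ the region on the $D_2$ side of $\omega$. If $c_1$ is positive, then $\omega$ borders both $x$ and $y$; otherwise $\alpha$ does. Take that segment as the base, so that $x$ and $y$ are the roots of $G_1^*$ and $G_2^*$.

The positive crossings among $c_1,\dots,c_i$ form a directed path from $x$ in $G_1^*$. The negative crossings among $c_k,c_{k-1},\dots,c_{i+1}$ form a directed path from $y$ in $G_2^*$. Neither path repeats a vertex, as that would give a shorter return. By strong connectivity, both paths extend to arborescences. This gives a product state of weight $t^{\beta(E)/2}$ in which $c_i$ and $c_{i+1}$ are marked at their high corners.

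These are the front corner of $c_i$ and the back corner of $c_{i+1}$. They lie on opposite sides of the segment from $c_i$ to $c_{i+1}$. Move each of the two marks across that segment, to a side corner of its crossing. The two crossings exchange their marked regions, so the result is again a state. It has weight $t^{\beta(E)/2-1}$ and is not a product state.
\end{proof}

\section{Proof of Theorem \ref{coef}}\label{final}

Let $D$ be a diagram of $K$. It is prime, and $\beta(D)=2g$.

If $D$ is special, then $|\sigma|=2g$ by (A3). Parts (2) and (3) of Proposition~\ref{spec} give $b\ge2a$ and $a\ge2$, as required.

Otherwise $D$ has pieces $D_1,\dots,D_m$ with $m\ge2$, and $|\sigma|\le2g-2$ by (A3). Proposition~\ref{strict} gives
\[
b>\sum_{i=1}^m a\,\rho(D_i).
\]
Each summand is an integer, because $a=\prod_i a(D_i)$. Each is at least $a$, by Proposition~\ref{spec}(1). Hence $b\ge2a+1$. It remains to exclude the case in which $b=2a+1$ and $|\sigma|=2g-2$.

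In that case $m=2$ and $\rho(D_1)=\rho(D_2)=1$, so each of the Seifert graphs $G_1,G_2$ is a cycle or a dipole. By (A3) one of them, say $G_1$, has first Betti number $1$, and so is a cycle. Let $x_1,x_2$ be its two faces, and let $C$ be the circle shared by the two pieces.

One checkerboard colour class of $D$ consists of $x_1$, $x_2$ and the regions bounded by the circles of $D_2$ other than $C$. The corresponding checkerboard graph is obtained from $G_2$ by splitting the vertex $C$ into two vertices $x_1,x_2$ and joining these by one edge for each crossing of $D_1$. This graph has no cut vertex, so each of $x_1,x_2$ receives an edge of $G_2$.

If $G_2$ is a cycle, the graph is $\Theta(l,1,\dots,1)$ for some $l$, and $K$ is a two-bridge knot. If $G_2$ is a dipole, the graph is a triangle with multiple edges. Its dual is then some $\Theta(l_1,l_2,l_3)$, and $K$ is a three-strand pretzel knot. Both conclusions contradict the hypothesis. \qed

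\end{document}
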